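# Sparse random zero-one matrices are nonsingular: a first-moment proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferber, Kwan and Sauermann proved that an $n\times n$ zero-one matrix with independent uniformly random rows of sum $d$ is nonsingular with high probability when $\min(d,n-d)\ge(1+\varepsilon)\log n$. We give a shorter proof, consisting of one bound on a characteristic function and one first-moment computation modulo a fixed prime. It needs no Littlewood–Offord theorem and treats Bernoulli matrices at the same time. It also works under the weaker, optimal hypothesis $\min(d,n-d)-\log n\to\infty$.

## 1. Introduction

Let $p=p(n)$, and let $A$ be a random $n\times n$ zero-one matrix from one of two models.

* **Bernoulli model.** The entries are independent, and each equals $1$ with probability $p$.
* **Combinatorial model.** The rows are independent, and each is uniform among the vectors with exactly $d=pn$ ones.

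**Theorem.** *In either model, if $n\min(p,1-p)-\log n\to\infty$, then $\mathbb P(\det A=0)\to0$.*

Logarithms are natural. The hypothesis is also necessary, as recalled at the end of the paper.

### Previous results

Komlós [8] proved the Bernoulli case with $p=1/2$. The sparse Bernoulli case is well known, and finer results near the threshold are due to Addario-Berry and Eslava [1] and to Basak and Rudelson [3].

In the combinatorial model, Nguyen [13] treated $d=n/2$. Aigner-Horev and Person [2] treated $n^{1/2}\log^{3/2}n\ll d\le n/2$ and conjectured that the threshold is $\log n$. Ferber, Kwan and Sauermann [4] proved this conjecture. They obtained the conclusion of the Theorem in both models when $n\min(p,1-p)\ge(1+\varepsilon)\log n$ for a fixed $\varepsilon>0$. Theirs is the simplest previous proof that I know. Recently Li, Litvak and Yu [10] bounded the least singular value for $C\log n\le d\le n/2$, by a much longer argument.

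### What is new

**A simpler proof.** For the combinatorial model, the proof in [4] combines five ingredients:

1. a Rudelson–Vershynin-type reduction to the normal vector of $n-1$ rows;
2. the Erdős–Littlewood–Offord theorem, transferred to rows of fixed sum by random pairings and Chernoff bounds;
3. a union bound for the left kernel modulo $2$, by comparison with the Bernoulli model;
4. a second anticoncentration lemma, for congruences;
5. a union bound for the right kernel modulo $d-1$.

We replace these by one Fourier bound (Section 2) and one sum (Section 3). The plan is as follows. A singular integer matrix has at least $q-1$ nonzero kernel vectors modulo every prime $q$. Setting constant vectors aside, we show that the expected number is at most $4$ for large $n$. Markov's inequality finishes the proof, since $q$ is arbitrary.

**The optimal hypothesis.** The Theorem contains Theorems 1.1 and 1.2 of [4]. Its authors remark that their methods could likely reach the present hypothesis with more work, but they do not prove this. To my knowledge this strengthening is new in the combinatorial model. Like the theorems of [4], ours is a limit statement, and we do not pursue a rate of convergence.

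### Sources of the ideas

Proving nonsingularity by counting kernel vectors modulo a prime is the method used for random regular graphs by Huang [7]; see also Mészáros [12] and Nguyen and Wood [14]. For matrices with independent entries, Lee [9] and Shen [16] estimated more general finite-field moments near the threshold by Fourier analysis. Shen works under the same additive hypothesis as ours, and also averages over frequencies as in our Case 1.

Fixed row sums are handled by Lemma 1. It follows by iterating Schoenberg's inequality for the critical points of a polynomial, which was proved by Pereira [15] and Malamud [11]. We include the short matrix argument, which is essentially theirs. For real numbers, Lemma 1 comes from the method of Gopalan and Yehudayoff [5]; see [17, §2].

### Tools

We quote two textbook facts.

* **Schur's inequality.** The eigenvalues $\alpha_j$ of a complex square matrix $M$ satisfy $\sum_j|\alpha_j|^2\le\operatorname{tr}(MM^*)$. This is immediate from unitary triangularisation.
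* **Hoeffding's inequality** [6]. The average of $n$ independent mean-zero variables in $[-1,1]$ exceeds $u>0$ in absolute value with probability at most $2e^{-nu^2/2}$.

Throughout, $R=(R_1,\dots,R_n)$ is a row of $A$ and $\mathbf 1$ is the all-ones vector. The hypothesis of the Theorem is in force, and $n$ is large.

## 2. The characteristic function of a row

Let $e_k$ denote the $k$-th elementary symmetric polynomial.

**Lemma 1.** *Let $2\le d\le n$, let $z_1,\dots,z_n\in\mathbb C$ have mean $\mu$, and put $V(z)=\frac1{n(n-1)}\sum_j|z_j-\mu|^2$. Then*
$$\frac{|e_d(z)|}{\binom nd}\le\big(|\mu|^2+(d-1)V(z)\big)^{d/2}.$$

*Proof.* Fix $d$ and induct on $n$. If $n=d$, the bracket equals $\frac1d\sum_j|z_j|^2$, and the claim is the AM–GM inequality.

Let $n>d$. Put $Z=\operatorname{diag}(z)$, and let $\Pi=I-\frac1n\mathbf 1\mathbf 1^T$ be the orthogonal projection onto $\mathbf 1^\perp$. Let $w_1,\dots,w_{n-1}$ be the eigenvalues of $\Pi Z\Pi$ on $\mathbf 1^\perp$.

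The matrices $\Pi Z\Pi$ and $Z\Pi^2=Z\Pi$ have the same characteristic polynomial, so $e_k(w)$ is the sum of the principal $k\times k$ minors of $Z\Pi$. Every principal $k\times k$ minor of $\Pi$ equals $1-k/n$. Hence $e_k(w)=(1-k/n)e_k(z)$, that is,
$$\frac{e_k(w)}{\binom{n-1}k}=\frac{e_k(z)}{\binom nk}\qquad(1\le k<n).$$
So passing from $z$ to $w$ changes neither $\mu$ (take $k=1$) nor the left side of the claim (take $k=d$).

Now put $y_j=z_j-\mu$ and $Y=\operatorname{diag}(y)$. Schur's inequality for $\Pi Y\Pi$ gives
$$\sum_j|w_j-\mu|^2\le\operatorname{tr}(\Pi Y\Pi Y^*)=\sum_{j,k}(\Pi_{jk})^2\,y_k\overline{y_j}=\frac{n-2}n\sum_j|y_j|^2,$$
because $(\Pi_{jk})^2=(1-\frac2n)1_{j=k}+\frac1{n^2}$ and $\sum_jy_j=0$. Dividing by $(n-1)(n-2)$ shows that $V(w)\le V(z)$. The induction hypothesis for $w$ now gives the claim. ∎

**Lemma 2.** *In either model there is a positive $\theta=\theta(n)=o(1/n)$ such that, for all complex numbers $z_1,\dots,z_n$ of modulus one,*
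$$\Big|\mathbb E\prod_jz_j^{R_j}\Big|\le\theta^{\,1-r},\qquad\text{where }r=\Big|\frac1n\sum_jz_j\Big|.$$

*Proof.* Replacing $R$ by $\mathbf 1-R$ does not change the left side, so assume $p\le1/2$. Write $d=pn$ in both models.

In the Bernoulli model, $|1-p+pz_j|^2=1-2p(1-p)(1-\operatorname{Re}z_j)$. Using $1-x\le e^{-x}$ and multiplying over $j$ gives the bound with $\theta=e^{-d(1-p)}$.

In the combinatorial model, the expectation is $e_d(z)/\binom nd$, and $(d-1)V(z)=\frac{d-1}{n-1}(1-r^2)\le p(1-r^2)$. So Lemma 1 bounds the left side by $(p+(1-p)r^2)^{d/2}$. Since $r\le e^{-(1-r)}$ and $x\mapsto x^{1-r}$ is concave,
$$p+(1-p)r^2\le p+(1-p)(e^{-2})^{1-r}\le\big(p+(1-p)e^{-2}\big)^{1-r}.$$
This gives the bound with $\theta=(p+(1-p)e^{-2})^{d/2}$.

Finally, $p+(1-p)e^{-2}\le\min(e^{-2+8p},e^{-1/2})$. Thus in both models $\theta\le e^{4-d}$ if $d\le\sqrt n$, and $\theta\le e^{-\sqrt n/4}$ otherwise. As $d-\log n\to\infty$, we get $n\theta\to0$. ∎

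## 3. The first moment

Fix a prime $q$. For $v\in\mathbb F_q^n$ let
$$\rho(v)=\max_{a\in\mathbb F_q}\mathbb P(R\cdot v=a).$$
Call $v$ *nonconstant* if it is not a multiple of $\mathbf 1$.

**Lemma 3.** *For all $n$ sufficiently large in terms of $q$,*
$$\sum_{v\ \mathrm{nonconstant}}\rho(v)^n\le4.$$

*Proof.* Put $K=15q^2$ and $L=\log(Kn)$, and take $n$ so large that $\theta\le1/(Kn)$. Choose $\delta=\delta(q)\in(0,1)$ so small that
$$\sigma\big(\log(K/\sigma)+2\log^2(K/\sigma)\big)\le1\qquad\text{for all }0<\sigma\le\delta.$$

Let $v$ be nonconstant. Suppose its most common value occurs $n-s$ times, and put $\sigma=s/n\ge1/n$. With $\omega=e^{2\pi i/q}$, define
$$r_t=\Big|\frac1n\sum_j\omega^{tv_j}\Big|\quad(t\in\mathbb F_q),\qquad r=\max_{t\ne0}r_t.$$
Since $\mathbb P(R\cdot v=a)=\frac1q\sum_t\omega^{-ta}\,\mathbb E\,\omega^{tR\cdot v}$, Lemma 2 gives
$$\rho(v)\le\frac1q\sum_te^{-L(1-r_t)}.\tag{1}$$
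In particular $\rho(v)\le\frac1q\big(1+q(Kn)^{r-1}\big)$, so
$$\rho(v)^n\le q^{-n}\exp\Big(\frac qK(Kn)^r\Big).\tag{2}$$
Also, expanding $r_t^2$ gives
$$1-r_t\ge\frac{1-r_t^2}2=\frac1{n^2}\sum_{j,k}\sin^2\frac{\pi t(v_j-v_k)}q.\tag{3}$$

**Case 1: $\sigma\le\delta$.** At least $2s(n-s)$ ordered pairs $(j,k)$ have $v_j\ne v_k$. For each of them, the summand in (3) has average $1/2$ over $t$. So the average of $1-r_t$ over $t$ is at least $\sigma-\sigma^2$. Moreover, $0\le1-r_t\le2\sigma$ by the triangle inequality.

We may replace $L$ in (1) by $\lambda=\log(K/\sigma)$, because $\lambda\le L$. Using $e^{-x}\le1-x+x^2/2$ for $x\ge0$, and then the choice of $\delta$, we get
$$\rho(v)\le1-\lambda(\sigma-\sigma^2)+2\lambda^2\sigma^2\le1-\sigma(\lambda-1).$$
Hence $\rho(v)^n\le e^{-s(\lambda-1)}=(e\sigma/K)^s$. There are at most $\binom nsq^{s+1}\le(eq^2/\sigma)^s$ vectors with a given $s$. So this case contributes at most $\sum_{s\ge1}(e^2/15)^s<1$.

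**Case 2: $r\le1/L$.** Here $(Kn)^r\le e$, so (2) gives $\rho(v)^n\le2q^{-n}$. This case contributes at most $2$.

**Case 3: $\sigma>\delta$ and $r>1/L$.** For each $j$, at least $s$ indices $k$ have $v_k\ne v_j$. Since $q$ is prime, (3) gives $r\le1-\eta$, where $\eta=\delta\sin^2(\pi/q)>0$. By (2),
$$\rho(v)^n\le q^{-n}\exp\big((Kn)^{1-\eta}\big).$$

For uniformly random $v\in\mathbb F_q^n$ and $t\ne0$, the variables $\omega^{tv_j}$ are independent with mean zero. Apply Hoeffding's inequality to their real and imaginary parts, with $u=1/(\sqrt2L)$. It shows that at most $q^n\cdot4q\,e^{-n/(4L^2)}$ vectors have $r>1/L$. So this case contributes at most
$$4q\exp\Big((Kn)^{1-\eta}-\frac n{4\log^2(Kn)}\Big),$$
which tends to $0$ because $q$, $K$ and $\eta$ are fixed.

The three cases together contribute at most $3+o(1)$. ∎

## 4. Proof of the Theorem

Fix a prime $q$. We first dispose of constant vectors by choosing an integer matrix $B$ that is singular exactly when $A$ is, and that satisfies $\mathbb P(B\mathbf 1\equiv0\bmod q)\to0$.

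* In the Bernoulli model, take $B=A$. Conditioning on all columns but the first gives $\mathbb P(B\mathbf 1\equiv0\bmod q)\le\max(p,1-p)^n\to0$.
* In the combinatorial model, obtain $B$ by subtracting $d-1$ from every entry of the first column of $A$. Then $B\mathbf 1=\mathbf 1$. Adding all other columns to the first, in both matrices, shows that $\det A=d\det B$.

Let $X$ be the number of nonconstant $v\in\mathbb F_q^n$ with $Bv=0$. For a fixed $v$, this equation prescribes the value of $R\cdot v$ for each of the $n$ independent rows $R$ of $A$. So it has probability at most $\rho(v)^n$, and Lemma 3 gives $\mathbb EX\le4$ for large $n$.

If $\det A=0$, then $\det B\equiv0\pmod q$, so the kernel of $B$ over $\mathbb F_q$ contains a line. Therefore either $B\mathbf 1\equiv0\pmod q$ or $X\ge q-1$. By Markov's inequality,
$$\limsup_{n\to\infty}\mathbb P(\det A=0)\le\frac4{q-1}.$$
Since $q$ is an arbitrary prime, the Theorem follows. ∎

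**Remark (necessity of the hypothesis).** This is the standard obstruction; compare [4] and [10, §8]. Suppose that $n\min(p,1-p)\le\log n+C$ along a subsequence. Let $N$ count the all-zero columns if $p\le1/2$, and the all-one columns otherwise. Then $\mathbb EN=n\max(p,1-p)^n\ge e^{-C}-o(1)$.

In the Bernoulli model $N$ is binomial, so $\mathbb P(N\ge2)$ stays bounded away from zero, and $N\ge2$ gives two equal columns. In the combinatorial model the events counted by $N$ have nonpositive pairwise correlations, so
$$\mathbb P(N\ge1)\ge\frac{(\mathbb EN)^2}{\mathbb E(N^2)}\ge\frac{\mathbb EN}{1+\mathbb EN}.$$
Here a single constant column forces singularity, because the columns sum to $d\mathbf 1$. So in neither model does $\mathbb P(\det A=0)$ tend to zero.
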